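# A short proof of the Hou–Yu theorems on Forelli–Rudin operators in infinite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou and Yu determined when the Forelli–Rudin operators on the Gaussian unit ball of $\ell^2$ are bounded between weighted Lebesgue spaces, when they lie in each Schatten class, and what their traces are. We give a short self-contained proof of these results for all parameters. The main simplification is below the trace class, where one finite difference and one rescaling replace the Fourier decomposition and the moment asymptotics, and treat both kernels at once.

## 1. The theorems, and what is new

Fix $\vartheta_j>0$ with $\sum_j\vartheta_j<\infty$. Let $P$ be the probability measure on complex $\ell^2$ under which the coordinates $z_j$ are independent, with densities $(\pi\vartheta_j)^{-1}e^{-|z_j|^2/\vartheta_j}$. Thus $|z_j|^2$ is exponential with mean $\vartheta_j$. Put
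$$B_\rho=\{z:\|z\|<\rho\},\quad B=B_1,\quad \mu=P|_B,\quad \delta(z)=1-\|z\|^2,\quad L^p_\alpha=L^p(B,\delta^\alpha d\mu).$$
For real $a,b,c$, using principal powers, define
$$Tf(z)=\delta(z)^a\int_B\frac{\delta(y)^bf(y)}{(1-\langle z,y\rangle)^c}\,d\mu(y),\qquad Sf(z)=\delta(z)^a\int_B\frac{\delta(y)^bf(y)}{|1-\langle z,y\rangle|^c}\,d\mu(y).$$
Let $X$ denote either operator. Given $\alpha,\beta\in\mathbb R$ and $1\le p,q\le\infty$, put
$$u=a+\beta/q,\qquad v=b-\alpha/p,\qquad t=u+v,$$
where $1/\infty=0$. We prove both main results of Hou and Yu [6, Theorems 1.2 and 1.3].

**Theorem A.** *The operator $X:L^p_\alpha\to L^q_\beta$ is bounded if and only if all of the following hold:*

1. *$aq+\beta>-1$ if $q<\infty$, and $a\ge0$ if $q=\infty$;*
2. *$b\ge\alpha$ if $p=1$, $\ p(b+1)>\alpha+1$ if $1<p<\infty$, and $b>-1$ if $p=\infty$;*
3. *$c\le a+b-\alpha$ if $(p,q)=(1,\infty)$.*

For $p=q=2$, these conditions say that $u,v>-\frac12$.

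**Theorem B.** *Let $p=q=2$ and $u,v>-\frac12$, and consider $X:L^2_\alpha\to L^2_\beta$.*

1. *$X$ lies in the Schatten class $\mathcal S_r$ for every $r>1$. In particular, it is compact.*
2. *$X\in\mathcal S_1$ if and only if $c<t+1$. In that case $\operatorname{Tr}(\delta^{\beta/2}X\delta^{-\alpha/2})=\int_B\delta^{t-c}\,d\mu$.*
3. *If $c=0$, then $X$ has rank one, with singular value $\|\delta^u\|_{L^2(\mu)}\|\delta^v\|_{L^2(\mu)}$. If $c\ne0$ and $0<r<1$, then $X\in\mathcal S_r$ if and only if $\sum_j\vartheta_j^r<\infty$ and*
$$c\in\{-1,-2,\dots\}\ \text{ for }X=T,\qquad c\in\{-2,-4,\dots\}\ \text{ for }X=S.\tag{$*$}$$
*Whenever $(*)$ holds, $X$ has infinite rank.*

**Previous work.** These operators go back to Forelli and Rudin [5]. In finite dimensions, $L^p$–$L^q$ boundedness was characterized by Cheng, Fang, Wang and Yu [3] on the unweighted disc, and by Zhao and Zhou [9] on the weighted ball. Ding [4] studied Schatten classes on bounded symmetric domains. The only earlier proof of Theorems A and B that I know is the one in [6].

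**What is new.** Only the proof is new. It makes four changes.

- **Non-polynomial kernels, $r<1$.** In [6], $L^2(\mu)$ is decomposed into Fourier blocks. The operator $T$ is then treated by asymptotics of block traces, and $S$ by a twisted trace formula and a lemma on smooth even functions. Section 5 replaces all of this by one scaling argument.
- **Polynomial kernels.** Positivity and Hölder's inequality replace the singular value decomposition of $T$, the coordinate blocks of $S$, and the moment theorem [6, Theorem 2.7].
- **The diagonal.** One elementary lemma gives the $L^1\to L^\infty$ restriction, the necessity of $c<t+1$, the trace formula, and the lower bound used for $r<1$. No truncated traces are computed.
- **The Gaussian estimate.** One projection argument replaces the two cap estimates of [6] and their integrations.

We use neither continuity of the radial density nor any asymptotic formula for moments.

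Several ideas are kept from [6] and proved again here: the radial density bounds, testing on a small ball, the binomial and rank-one expansions with interpolation for $r>1$, and the use of rotations together with inequality (2) for $r<1$. Hou and Yu credit ChatGPT with suggesting an approach to that last case. The averaging in Lemma 2 is classical; see Brislawn [2]. Shifted diagonals of trace class kernels on the line appear in [1, Section 6].

**Standard facts.** Write $f\otimes g$ for the operator with kernel $f(z)\overline{g(y)}$. All its Schatten norms equal $\|f\|_2\|g\|_2$, and its trace is $\int f\bar g\,d\mu$. We use the following facts [7, 8].

- $\mathcal S_r$ is complete, $\|\cdot\|_{\mathcal S_r}^{\min(r,1)}$ is subadditive, and singular values satisfy $s_j(UAV)\le\|U\|\,s_j(A)\,\|V\|$.
- The $\mathcal S_2$ norm of an integral operator is the $L^2$ norm of its kernel, and it dominates the operator norm.
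- $\sum_j|\langle Af_j,f_j\rangle|\le\|A\|_{\mathcal S_1}$ for every orthonormal family $(f_j)$.
- If $0\le A_0\le A_1$ are compact, then $s_j(A_0)\le s_j(A_1)$.

Since $s_j(A)\le\|A\|$, we also have
$$\|A\|_{\mathcal S_r}^r\le\|A\|_{\mathcal S_1}\|A\|^{r-1}\qquad(r>1),\tag{1}$$
$$\|A\|_{\mathcal S_1}\le\|A\|_{\mathcal S_r}^r\|A\|^{1-r}\qquad(0<r<1).\tag{2}$$
Constants in $\lesssim$ may depend on $P$, on the fixed exponents, and on orders of differentiation. Function norms are taken with respect to $\mu$.

## 2. Preliminaries

On $\operatorname{Re}\zeta>0$ put
$$\kappa(\zeta)=\zeta^{-c_1}\bar\zeta^{-c_2},\qquad (c_1,c_2)=\begin{cases}(c,0),&X=T,\\(c/2,c/2),&X=S.\end{cases}$$
Multiplication by $\delta^{\alpha/p}$ is an isometry of $L^p_\alpha$ onto $L^p(\mu)$. So it suffices to study $A=\delta^{\beta/q}X\delta^{-\alpha/p}:L^p(\mu)\to L^q(\mu)$, whose kernel is
$$K(z,y)=\delta(z)^u\delta(y)^v\kappa(1-\langle z,y\rangle).$$
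Note that $K(z,z)=\delta(z)^{t-c}$.

The function $\kappa$ is positively homogeneous of degree $-c$, and its derivatives of order $j$ are $O(|\zeta|^{-c-j})$. Since $1-|w|\le|1-e^{i\theta}w|\le2$ for $|w|<1$, the chain rule gives, for each $k\ge0$,
$$\big|\partial_\theta^k\,\kappa(1-e^{i\theta}w)\big|\lesssim(1-|w|)^{-|c|-k}.\tag{3}$$

**Lemma 1.**

(a) *$\mu(B_\rho)>0$ for $0<\rho\le1$.*

(b) *The distribution of $\delta$ under $\mu$ has a bounded density on $(0,1)$, which is bounded away from zero on $(0,\frac12]$. In particular, $\delta^s$ is integrable exactly when $s>-1$, and essentially bounded exactly when $s\ge0$.*

(c) *For $s>-1$ and $M\ge0$,*
$$\sup_{z\in B}\int_B\delta(y)^s(1-|\langle z,y\rangle|)^{-M}\,d\mu(y)<\infty.$$

*Proof.* (a) Choose $N$ with $\sum_{j>N}\vartheta_j<\rho^2/2$. The events $\sum_{j\le N}|z_j|^2<\rho^2/2$ and $\sum_{j>N}|z_j|^2<\rho^2/2$ are independent. Both have positive probability, the second by Markov's inequality.

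(b) Put $\lambda=1/\vartheta_1$ and $Y=\sum_{j\ge2}|z_j|^2$. Conditioning on $Y$ shows that the density at $x$ is
$$\mathbb E\big[\lambda e^{-\lambda(1-x-Y)}\mathbf 1_{\{Y<1-x\}}\big].$$
This is at most $\lambda$. For $x\le\frac12$ it is at least $\lambda e^{-\lambda}P(Y<\frac12)$, which is positive by (a).

(c) By (b), $\delta^s\in L^{1+\eta}(\mu)$ for some $\eta>0$. As $M$ is arbitrary, Hölder's inequality reduces the claim to $s=0$.

Fix an integer $N>M$, and identify $\mathbb C^{N+1}$ with the span of the first $N+1$ coordinate vectors. Given $z$, let $\Pi$ be the orthogonal projection onto an $N$-dimensional subspace of $\mathbb C^{N+1}$ orthogonal to $z$. For $y\in B$,
$$|\langle z,y\rangle|^2=|\langle z,y-\Pi y\rangle|^2\le1-\|\Pi y\|^2,\qquad\text{so}\qquad 1-|\langle z,y\rangle|\ge\tfrac12\|\Pi y\|^2.$$
Under $\mu$, the vector $(y_1,\dots,y_{N+1})$ has a bounded density supported in the unit ball of $\mathbb C^{N+1}$. Our integral is therefore at most a constant times the Lebesgue integral of $\|\Pi y\|^{-2M}$ over that ball. The latter is finite because $M<N$, and is independent of $\Pi$ by unitary invariance. ∎

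Call a kernel *regular* if it is continuous on $B\times B$ and bounded on $B_\rho\times B_\rho$ for each $\rho<1$. The kernel $K$ is regular.

**Lemma 2.** *Let $G$ be an integral operator with regular kernel $L$. Whenever the right-hand sides are finite,*
$$\int_B|L(z,z)|\,d\mu(z)\le\|G\|_{\mathcal S_1},\qquad \operatorname*{ess\,sup}_{z\in B}|L(z,z)|\le\|G\|_{L^1\to L^\infty}.$$

*Proof.* By separability, for each $n$ we can partition $B$ into countably many Borel cells of diameter at most $1/n$, each contained in some $B_\rho$ with $\rho<1$. For $z$ in a cell $E$ of positive measure, let
$$L_n(z)=\mu(E)^{-2}\langle G\mathbf 1_E,\mathbf 1_E\rangle.$$
This is the average of $L$ over $E\times E$, so $L_n(z)\to L(z,z)$ almost everywhere by continuity. Clearly $|L_n|\le\|G\|_{L^1\to L^\infty}$. Since the functions $\mu(E)^{-1/2}\mathbf 1_E$ are orthonormal, also $\int|L_n|\,d\mu\le\|G\|_{\mathcal S_1}$. Let $n\to\infty$ and use Fatou's lemma. ∎

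## 3. Proof of Theorem A

Let $p',q'$ be the conjugate exponents. By Lemma 1(b), the three conditions say that
$$\delta^u\in L^q(\mu),\qquad\delta^v\in L^{p'}(\mu),\qquad c\le t\ \text{ if }(p,q)=(1,\infty).\tag{4}$$

**Necessity.** Choose $0<\rho<1$ so that $\operatorname{Re}\kappa(1-w)\ge\frac12$ for $|w|<\rho$. Let $f,g\ge0$ be bounded and supported in a centred ball of radius less than one, and let one of them be $\mathbf 1_{B_\rho}$. Then
$$\frac12\int f\delta^v\,d\mu\int g\delta^u\,d\mu\le\operatorname{Re}\int g\,Af\,d\mu\le\|A\|\,\|f\|_p\|g\|_{q'}.$$
Since $\mu(B_\rho)>0$, monotone convergence and the converse of Hölder's inequality give $\delta^v\in L^{p'}$ and $\delta^u\in L^q$. If $(p,q)=(1,\infty)$, Lemma 2 shows that $\delta^{t-c}$ is essentially bounded, so $c\le t$.

**Sufficiency.** Assume (4). It is enough to prove
$$\iint|K(z,y)f(y)g(z)|\,d\mu(y)\,d\mu(z)\lesssim\|f\|_p\|g\|_{q'},\tag{5}$$
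which also shows that the integral defining $Af$ converges absolutely almost everywhere.

If $p>1$, then (3) and Lemma 1(c) give $\|K(z,\cdot)\|_{p'}\lesssim\delta(z)^u$. If $q<\infty$, they give $\|K(\cdot,y)\|_q\lesssim\delta(y)^v$. In either case, two applications of Hölder's inequality yield (5).

If $(p,q)=(1,\infty)$, then $u,v\ge0$ and $c\le t$. We have $\delta(z)\le2(1-\|z\|)\le2|1-\langle z,y\rangle|$, and likewise for $\delta(y)$. Hence $|K(z,y)|\le2^t|1-\langle z,y\rangle|^{t-c}\le2^{2t-c}$, which gives (5). ∎

## 4. Proof of Theorem B, parts 1 and 2

From now on $p=q=2$ and $u,v>-\frac12$, so $t+1>0$. The binomial series gives
$$\kappa(1-w)=\sum_{n,m\ge0}\gamma_{nm}w^n\bar w^m,\qquad\gamma_{nm}=(-1)^{n+m}\binom{-c_1}{n}\binom{-c_2}{m}.$$
For each real $s$ we have $\big|\binom{-s}{n}\big|=\prod_{j=1}^n\big|1+\frac{s-1}{j}\big|\lesssim(1+n)^{s-1}$. Therefore
$$\sum_{n,m}|\gamma_{nm}|(1+n+m)^{-\sigma}<\infty\qquad\text{if }\sigma>\max(c,0).\tag{6}$$
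Indeed, for $T$ only $m=0$ occurs, and for $S$ we use $(1+n+m)^{-\sigma}\le(1+n)^{-\sigma/2}(1+m)^{-\sigma/2}$.

Let $R_{nm}$ be the operator with kernel $\delta(z)^u\delta(y)^v\langle z,y\rangle^n\overline{\langle z,y\rangle}^{\,m}$, and write $N=n+m$. We estimate it in two ways, uniformly in $n,m$.

First, for each $\sigma>0$ we have $x^N\le e^{-N(1-x)}\lesssim(1+N)^{-\sigma}(1-x)^{-\sigma}$ on $[0,1)$. Taking $x=|\langle z,y\rangle|$ and using Lemma 1, we get
$$\|R_{nm}\|\le\|R_{nm}\|_{\mathcal S_2}\lesssim(1+N)^{-\sigma}\qquad\text{for every }\sigma>0.\tag{7}$$
By (6), the series $\sum\gamma_{nm}R_{nm}$ converges in $\mathcal S_2$. Its kernels converge pointwise to $K$, so
$$A=\sum_{n,m}\gamma_{nm}R_{nm}.\tag{8}$$

Second, for an $N$-tuple $J=(j_1,\dots,j_N)$ of positive integers, put $e_J(z)=z_{j_1}\cdots z_{j_n}\bar z_{j_{n+1}}\cdots\bar z_{j_N}$. Multiplying out the inner products gives, pointwise for the kernels,
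$$R_{nm}=\sum_J(\delta^ue_J)\otimes(\delta^ve_J).\tag{9}$$
Now $\sum_J|e_J|^2=(1-\delta)^N$, so for $s>-\frac12$ Lemma 1(b) gives
$$\sum_J\|\delta^se_J\|_2^2\lesssim\int_0^1x^{2s}e^{-Nx}\,dx\lesssim(1+N)^{-2s-1}.$$
By Cauchy–Schwarz, (9) converges absolutely in $\mathcal S_1$, and
$$\|R_{nm}\|_{\mathcal S_1}\lesssim(1+N)^{-t-1}.\tag{10}$$

**Part 1.** Let $r>1$. By (1), (7) and (10), $\|R_{nm}\|_{\mathcal S_r}$ decays faster than every power of $1+N$. By (6), the series (8) converges absolutely in $\mathcal S_r$.

**Part 2.** If $A\in\mathcal S_1$, Lemma 2 gives $\int\delta^{t-c}\,d\mu<\infty$, so $c<t+1$. Conversely, if $c<t+1$, then (10) and (6) with $\sigma=t+1$ show that (8) converges absolutely in $\mathcal S_1$.

In that case $A$ is a trace-norm limit of finite linear combinations $F$ of the rank-one operators in (9). Each $F$ has a regular kernel whose diagonal integrates to $\operatorname{Tr}F$. Applying Lemma 2 to $A-F$ gives
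$$\Big|\operatorname{Tr}A-\int_B\delta^{t-c}\,d\mu\Big|\le2\|A-F\|_{\mathcal S_1}\longrightarrow0.\qquad∎$$

## 5. Below the trace class, the kernel must be a polynomial

**Proposition 3.** *If $A\in\mathcal S_r$ for some $0<r<1$, then $g(s)=\kappa(1-is)$ satisfies $g^{(k)}(0)=0$ for all large $k$.*

*Proof.* Fix any integer $k\ge1$ with $k(1-r)>t+1-c$, and put $\omega_j=(-1)^{k-j}\binom kj$. For smooth $\phi$ and $\varepsilon>0$,
$$\sum_{j=0}^k\omega_j\,\phi(j\varepsilon)=\int_{[0,\varepsilon]^k}\phi^{(k)}(s_1+\dots+s_k)\,ds_1\cdots ds_k.\tag{11}$$
The rotations $V_\theta f(z)=f(e^{i\theta}z)$ are unitary on $L^2(\mu)$. The operator $D_\varepsilon=(V_\varepsilon-I)^kA$ has the regular kernel
$$\delta(z)^u\delta(y)^v\sum_{j=0}^k\omega_j\,\kappa\big(1-e^{ij\varepsilon}\langle z,y\rangle\big).$$
By (11), (3) and Lemma 1, $\|D_\varepsilon\|\le\|D_\varepsilon\|_{\mathcal S_2}\lesssim\varepsilon^k$. Also $\|D_\varepsilon\|_{\mathcal S_r}\le2^k\|A\|_{\mathcal S_r}$. Hence Lemma 1(b), Lemma 2 and (2) give
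$$\int_0^{1/2}x^t\,\Big|\sum_j\omega_j\,\kappa\big(1-e^{ij\varepsilon}(1-x)\big)\Big|\,dx\lesssim\|D_\varepsilon\|_{\mathcal S_1}\lesssim\varepsilon^{k(1-r)}.$$
Substitute $x=\varepsilon\xi$ and use the homogeneity of $\kappa$:
$$\int_0^{1/(2\varepsilon)}\xi^t\,\Big|\sum_j\omega_j\,\kappa\Big(\frac{1-e^{ij\varepsilon}}{\varepsilon}+e^{ij\varepsilon}\xi\Big)\Big|\,d\xi\lesssim\varepsilon^{k(1-r)-(t+1-c)}.$$
As $\varepsilon\downarrow0$, the right side tends to zero, and the argument of $\kappa$ tends to $\xi-ij$. By Fatou's lemma and continuity,
$$\sum_j\omega_j\,\kappa(\xi-ij)=0\qquad\text{for all }\xi>0.$$
Since $\kappa(\xi-ij)=\xi^{-c}g(j/\xi)$, this says that $\sum_j\omega_j\,g(js)=0$ for all $s>0$. Divide by $s^k$ and let $s\downarrow0$. By (11), $g^{(k)}(0)=0$. ∎

For $T$ we have $g(s)=(1-is)^{-c}$, and for $S$ we have $g(s)=(1+s^2)^{-c/2}$. These binomial series terminate only if $-c$, respectively $-c/2$, is a nonnegative integer. Thus **membership in $\mathcal S_r$ with $r<1$ forces $c=0$ or $(*)$.**

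## 6. Polynomial kernels: end of the proof of Theorem B

If $c=0$, then $A=\delta^u\otimes\delta^v$, which has the stated rank and singular value. Assume now that $(*)$ holds and $0<r<1$. Then the sum (8) is finite.

**Sufficiency of $\sum_j\vartheta_j^r<\infty$.** By Lemma 1(b), $\delta^u$ and $\delta^v$ lie in $L^{2+\eta}(\mu)$ for some $\eta>0$. By Gaussian scaling, $\|z_j\|_s\le C_s\vartheta_j^{1/2}$ for every finite $s$. So for fixed $n,m$, Hölder's inequality gives, uniformly in $J$,
$$\|\delta^ue_J\|_2\,\|\delta^ve_J\|_2\lesssim\vartheta_{j_1}\cdots\vartheta_{j_{n+m}}.$$
By (9) and the subadditivity of $\|\cdot\|_{\mathcal S_r}^r$,
$$\|R_{nm}\|_{\mathcal S_r}^r\lesssim\Big(\sum_j\vartheta_j^r\Big)^{n+m}<\infty.$$
Hence $A\in\mathcal S_r$.

**Necessity, and infinite rank.** Let $\chi=\mathbf 1_{B_{1/2}}$. The multipliers $\chi\delta^{-u}$ and $\chi\delta^{-v}$ are bounded, and
$$A_1=(\chi\delta^{-u})\,V_\pi A\,(\chi\delta^{-v})$$
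has kernel $\chi(z)\chi(y)\kappa(1+\langle z,y\rangle)$. By $(*)$, the function $\kappa(1+w)$ equals $(1+w)^d$ or $(1+w)^d(1+\bar w)^d$ for an integer $d\ge1$. Its coefficients are nonnegative, and the coefficient of $w$ is $d$.

Expanding as in (9) writes $A_1$ as a sum of nonnegative multiples of the positive operators $(\chi e_J)\otimes(\chi e_J)$. Keeping only the terms that come from $w$, we obtain
$$A_1\ge A_0:=\sum_j(\chi z_j)\otimes(\chi z_j)\ge0,\qquad\text{so}\qquad s_n(A_0)\le s_n(A_1)\lesssim s_n(A).$$
The functions $\chi z_j$ are orthogonal, because changing the sign of one coordinate preserves $\chi\,d\mu$. So the nonzero singular values of $A_0$ are the numbers $\|\chi z_j\|_2^2$, in some order.

Put $\tau=\frac12\mu(B_{1/2})>0$. Since $P(|z_j|^2<\tau\vartheta_j)=1-e^{-\tau}\le\tau$, we have $|z_j|^2\ge\tau\vartheta_j$ on a subset of $B_{1/2}$ of measure at least $\tau$. Therefore
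$$\|\chi z_j\|_2^2\ge\tau^2\vartheta_j>0\qquad\text{for every }j.$$
Thus $A$ has infinite rank, and $A\in\mathcal S_r$ implies $\sum_j\vartheta_j^r<\infty$. Together with Section 5, this proves part 3 and completes the proof of Theorem B. ∎
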